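\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\newcommand\1{{\ensuremath {\mathds 1} }}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\d{\,{\rm d}}
\def\nn{\nonumber}

\title[The March-Young upper bound]{On the March-Young upper bound for the kinetic energy of fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The March-Young conjecture states that the least kinetic energy of fermions with a given density is at most the sum of the Thomas-Fermi and von Weizs\"acker energies. It has been known in one dimension since 1958. Working with mixed states, we prove it for all radial densities in dimensions $d\ge 6$. For arbitrary densities we prove it with the sharp gradient coefficient and an extra factor in the Thomas-Fermi term. This factor is below $2.22$ when $d=3$ and tends to $1$ as $d\to\infty$. The full conjecture remains open.
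\end{abstract}


\maketitle

Confining fermions to a prescribed density $\rho$ on $\R^d$ costs kinetic energy for two reasons, the uncertainty principle and the exclusion principle. The total cost is
\[
T(\rho):=\inf\big\{\Tr(-\Delta\gamma)\,:\,0\le\gamma\le1,\ \rho_\gamma=\rho\big\},
\]
where $\gamma$ runs over trace class operators on $L^2(\R^d)$ and $\rho_\gamma(x)=\gamma(x,x)$. Density functional theory models the two effects by the von Weizs\"acker energy $\int|\nabla\sqrt\rho|^2$ and the Thomas-Fermi energy $c_d\int\rho^{1+2/d}$. Here
\[
c_d:=\frac{d}{d+2}\cdot\frac{4\pi^2}{\omega_d^{2/d}},\qquad \omega_d:=|\{x\in\R^d:|x|\le1\}|.
\]

In 1958, March and Young \cite{MarYou-58} showed that in one dimension the sum of these energies is an upper bound:
\begin{equation}\label{eq:MY}
T(\rho)\le\int_{\R^d}|\nabla\sqrt\rho|^2+c_d\int_{\R^d}\rho^{1+2/d}.
\end{equation}
Their argument for a three-dimensional analogue is not correct, and \eqref{eq:MY} is a conjecture for every $d\ge2$; see \cite[Section 5.B]{Lieb-83} and \cite{GotNam-18,LewLieSei-23}. The closest result known to us is due to Lewin, Lieb and Seiringer \cite{LewLieSei-20}, who proved that for all $\eps>0$,
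\begin{equation}\label{eq:LLS}
T(\rho)\le C_d(1+\eps^{-1})\int_{\R^d}|\nabla\sqrt\rho|^2+(1+\eps)c_d\int_{\R^d}\rho^{1+2/d}.
\end{equation}

The gradient coefficient in \eqref{eq:LLS} exceeds $1$, and it diverges when the other constant approaches its conjectured value. We will keep this coefficient equal to $1$.

\begin{theorem}
Let $d\ge2$ and $\rho\ge0$ with $\sqrt\rho\in H^1(\R^d)$.

{\rm (i)} We have
\begin{equation}\label{eq:main}
T(\rho)\le\int_{\R^d}|\nabla\sqrt\rho|^2+\kappa_d\,c_d\int_{\R^d}\rho^{1+2/d}
\end{equation}
with constants $\kappa_d$, independent of $\rho$, which satisfy
\[
\kappa_2<2.64,\qquad\kappa_3<2.22,\qquad\kappa_d\le\frac{d}{d-2}\,(2d)^{2/d}\quad\text{for all } d\ge3.
\]

{\rm (ii)} If $d\ge6$ and $\rho$ is radial, then the March-Young inequality \eqref{eq:MY} holds.
\end{theorem}

Neither constant in \eqref{eq:MY} can be lowered, even for radial densities. For the first one, let $\int\rho\to0$ and use the inequality $T(\rho)\ge\int|\nabla\sqrt\rho|^2$ of \cite{HO-77}. For the second one, take $\rho$ constant on a large ball, with a smooth edge. Thus (ii) is optimal, and by (i) the best constant in \eqref{eq:main} is $1+O(d^{-1}\log d)$.

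The theorem falls short of the whole conjecture. We do not prove \eqref{eq:MY} for non-radial densities, nor for radial ones when $2\le d\le5$. We also make no claim about the stronger version in which $\gamma$ has to be a projection.

For particles with $q$ spin states, one applies the theorem to $\rho/q$, which replaces $c_d$ by $q^{-2/d}c_d$. Together with Lieb's variational principle \cite{Lieb-81}, part (i) bounds the ground state energy of any molecule from above by a Thomas-Fermi-von Weizs\"acker energy with the original gradient coefficient.

The lower bound that matches \eqref{eq:MY} is the Lieb-Thirring inequality \cite{LieThi-76}. Its sharp constant has recently been found for $d=1$ by Read and Schulz \cite{ReaSch-26} and for large $d$ by Peteranderl \cite{Peteranderl-26}. We will not use these results.

The proof of \eqref{eq:MY} for $d=1$ takes plane waves in the variable $\int_{-\infty}^x\rho$ and multiplies them by $\sqrt\rho$. In higher dimensions, a change of variables that flattens $\rho$ will in general distort angles, and this raises the energy. The proof of \eqref{eq:LLS} superposes Fermi seas that are localized near the level sets of $\rho$. The localization is what increases the gradient term.

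To prove (i) without localizing, we start from the operator $|\sqrt\rho\rangle\langle\sqrt\rho|$, which has the right density and gradient energy but may exceed $1$. We let its excess spread in momentum space until the exclusion principle holds. For functions this procedure is the obstacle problem known as partial balayage \cite{GusSak-94}, or as the divisible sandpile \cite{LevPer-10}, and it turns a point mass into a ball. Our observation is that it has an operator version which preserves both the density and positivity. The Fermi seas then serve only to estimate the solution, and their cutoffs are never differentiated.

For (ii) we use the angular momentum as a spectral parameter, an idea of Glaser, Grosse and Martin \cite{GlaGroMar-78}. This leads to one-dimensional problems, in which we test with weighted averages of March-Young orbitals. The resulting error is a multiple of $\int\rho/|x|^2$. We absorb it by the second term in the eigenvalue sums on the sphere; such sums were studied in \cite{Strichartz-96,BuoLuzProStu-23}.

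\medskip

\noindent
{\bf Proof of Theorem.} The functional $T$, extended by $+\infty$, is convex and lower semicontinuous on $L^1(\R^d)$. Indeed, suppose that $\rho_{\gamma_j}\to\rho$ in $L^1$ and that $\Tr(-\Delta\gamma_j)$ is bounded. A weak limit point $\gamma$ satisfies $0\le\gamma\le1$, and Fatou's lemma applies to its kinetic energy. Moreover $\rho_\gamma=\rho$, because $(1-\Delta)^{-1/2}V(1-\Delta)^{-1/2}$ is compact for every bounded $V$ of compact support. By approximation in $H^1$, we may therefore assume that $\varphi:=\sqrt\rho\in C_c^\infty(\R^d)$. We prove (i) in Steps 1--3 and (ii) in Steps 4--7.

\medskip

\noindent
{\bf Step 1.} Fix a ball $\Omega$ containing the support of $\varphi$. We minimize
\[
\mathcal J(u)=\frac12\iint|x-y|^2u(x,y)^2\d x\d y+\Tr u-\langle\varphi,u\varphi\rangle
\]
over trace class operators $u\ge0$ on $L^2(\Omega)$ with real kernels.

For small $\delta>0$, the operator with kernel $\varphi(x)\varphi(y)\1(|x-y|\le\delta)$ has norm at most $1/2$. Applying the Cauchy-Schwarz inequality on $\{|x-y|>\delta\}$, we find
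\[
\mathcal J(u)\ge\frac12\Tr u-\frac{1}{2\delta^2}\Big(\int\rho\Big)^2.
\]
Hence a minimizing sequence is bounded in the trace class. On non-negative operators $\mathcal J$ is lower semicontinuous for weak Hilbert-Schmidt convergence, so a minimizer $u$ exists. Define
\begin{equation}\label{eq:gamma}
\gamma(x,y)=\varphi(x)\varphi(y)-|x-y|^2u(x,y),
\end{equation}
that is,
\[
\gamma=|\varphi\rangle\langle\varphi|-|x|^2u-u|x|^2+2\sum_{i=1}^dx_iux_i.
\]
This operator is self-adjoint and trace class, and $\rho_\gamma=\rho$ by cyclicity of the trace.

The derivative of $\mathcal J$ at $u$ in a direction $v$ is $\Tr[v(1-\gamma)]$. Taking $v\ge0$ gives $\gamma\le1$. Taking $v=\pm u$ gives
\begin{equation}\label{eq:compl}
\Tr u=\Tr(u\gamma),
\end{equation}
and thus $(1-\gamma)u=0$. So $\gamma$ is the identity on $(\ker u)^\perp$ and leaves $\ker u$ invariant. For $f\in\ker u$,
\[
\langle f,\gamma f\rangle=|\langle\varphi,f\rangle|^2+2\sum_{i=1}^d\langle x_if,ux_if\rangle\ge0.
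\]
Therefore $0\le\gamma\le1$.

Extend $u$ and $\gamma$ by zero to $L^2(\R^d)$. The kernel $|x-y|^2e^{t\Delta}(x,y)$ belongs to the Fourier multiplier $(2dt-4t^2|\xi|^2)e^{-t|\xi|^2}\le2dt$. By \eqref{eq:gamma},
\[
\Tr\Big[\frac{1-e^{t\Delta}}{t}\gamma\Big]\le\Big\langle\varphi,\frac{1-e^{t\Delta}}{t}\varphi\Big\rangle+2d\Tr u.
\]
Letting $t\to0$, we get by monotone convergence
\begin{equation}\label{eq:T-u}
T(\rho)\le\Tr(-\Delta\gamma)\le\int|\nabla\varphi|^2+2d\Tr u.
\end{equation}

\medskip

\noindent
{\bf Step 2.} We estimate $\Tr u$ by inserting two auxiliary operators into \eqref{eq:compl}. For $z\in\R^d$, put
\[
K(z)=\frac1{\omega_d}\int_{|\xi|\le1}e^{i\xi\cdot z}\d\xi=\frac{(2\pi)^{d/2}J_{d/2}(|z|)}{\omega_d|z|^{d/2}},\qquad
K_1(z)=\frac1{2\omega_d}\int_{|\xi|\le1}(1-|\xi|^2)e^{i\xi\cdot z}\d\xi,
\]
where $J_{d/2}$ is the Bessel function. Then $|K|\le1$, $\nabla K(z)=-zK_1(z)$ and $K_1(0)=1/(d+2)$. Given $\lambda>0$, let
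\[
p(x)=2\pi\big(\lambda\rho(x)/\omega_d\big)^{1/d},\qquad\widetilde K(x,y)=K\big(\min\{p(x),p(y)\}(x-y)\big).
\]
With $\varphi_t=\varphi\,\1(p>t)$, the first operator has the kernel
\[
B(x,y):=\varphi(x)\varphi(y)\frac{1-\widetilde K(x,y)}{|x-y|^2}=\int_0^\infty\varphi_t(x)K_1(t(x-y))\varphi_t(y)\,t\d t.
\]
As $K_1$ has a non-negative Fourier transform,
\[
B\ge0,\qquad2d\Tr B=\frac d{d+2}\int\rho\,p^2=\lambda^{2/d}c_d\int\rho^{1+2/d}.
\]

Next, write
\[
v=\omega_d|x-y|^d\rho(x),\qquad v'=\omega_d|x-y|^d\rho(y).
\]
Given $0\le\theta<1$, the second operator has the kernel
\[
A(x,y):=\varphi(x)\varphi(y)\1(\max\{v,v'\}\le\theta).
\]
From $2\varphi(x)\varphi(y)|f(x)f(y)|\le\rho(x)|f(x)|^2+\rho(y)|f(y)|^2$ we see that
\[
\langle f,Af\rangle\le\iint\rho(x)|f(x)|^2\1(v\le\theta)\d x\d y\le\theta\|f\|^2.
\]
Using \eqref{eq:compl}, $A\le\theta$ and $\Tr(B\gamma)\le\Tr B$, we obtain
\[
(1-\theta)\Tr u\le\Tr B+\iint\big[(u-B)\gamma-uA\big]\d x\d y,
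\]
where the products under the integral are pointwise products of kernels.

Abbreviate $g=\varphi(x)\varphi(y)$. By \eqref{eq:gamma}, the integrand times $|x-y|^2$ equals
\[
(g\widetilde K-\gamma)\gamma-(g-\gamma)A.
\]
Where $A=0$, this is at most $g^2\widetilde K^2/4$. Where $A=g$, it is at most $g^2(1+\widetilde K)^2/4-g^2\le0$. Consequently,
\begin{equation}\label{eq:two-point}
(1-\theta)\,2d\Tr u\le\lambda^{2/d}c_d\int\rho^{1+2/d}+\frac d2\iint_{\max\{v,v'\}>\theta}\frac{\rho(x)\rho(y)\widetilde K(x,y)^2}{|x-y|^2}\d x\d y.
\end{equation}

\medskip

\noindent
{\bf Step 3.} Take $J_*\ge\sup_{r>0}J_{d/2}(r)^2$ and $m>\theta$, and choose $\lambda=J_*/m$. If $v\le v'$, then the Bessel formula for $K$ and the bound $|K|\le1$ give
\[
v\widetilde K^2\le\eta:=\min\{v,m\}.
\]
Let
\[
H(v)=\max_{0\le s\le m}(2sv-s^2)=v^2-(v-m)_+^2,\qquad G(v)=(H(v)+\theta^2)\1(v>\theta).
\]
We have $2\eta v'\le H(v')+\eta^2$. Here $\eta^2\le H(v)$ always, and $\eta^2\le\theta^2$ if $v\le\theta$. Hence
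\[
2vv'\widetilde K^2\,\1(\max\{v,v'\}>\theta)\le G(v)+G(v'),
\]
and by symmetry this also holds when $v>v'$. So the double integral in \eqref{eq:two-point} is at most
\[
\iint\frac{G(v)}{\omega_d^2|x-y|^{2d+2}}\d x\d y=\omega_d^{2/d}\int_0^\infty\frac{G(v)}{v^{2+2/d}}\d v\int\rho^{1+2/d}.
\]
After computing the $v$-integral, we deduce \eqref{eq:main} from \eqref{eq:T-u} and \eqref{eq:two-point}, with
\begin{align*}
\kappa_d&=\frac1{1-\theta}\Big[\Big(\frac{J_*}m\Big)^{2/d}+\frac{(d+2)\omega_d^{4/d}}{8\pi^2}\,\mathcal I\Big],\\
\mathcal I&=\int_\theta^mv^{-2/d}\d v+\frac{d(d+1)}{d+2}m^{1-2/d}+\frac d{d+2}\theta^{1-2/d}.
\end{align*}

For $\nu>0$, the supremum of $|J_\nu|$ is attained at the first local maximum and is at most $1$; see \cite{Watson-44}. It equals $0.5818\ldots$ for $\nu=1$ and $0.5253\ldots$ for $\nu=3/2$. For $d=2$, the choice $(J_*,m,\theta)=(0.339,\,0.68,\,0.19)$ gives $\kappa_2<2.64$. For $d=3$, the choice $(0.277,\,0.4,\,0.064)$ gives $\kappa_3<2.22$. For any $d\ge3$ we may take $(1,\,1/(2d),\,0)$. Since $\omega_d^{2/d}\le2\pi e/d$, this gives
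\[
\kappa_d=(2d)^{2/d}\Big[1+\frac{d^2\omega_d^{4/d}}{16\pi^2(d-2)}\Big]\le(2d)^{2/d}\Big[1+\frac{e^2}{4(d-2)}\Big]\le\frac d{d-2}(2d)^{2/d}.
\]
This proves (i).

\medskip

\noindent
{\bf Step 4.} From now on $\rho$ is radial, $r=|x|$, and
\[
n=d-1\ge5,\qquad k=n/2.
\]
For a bounded radial potential $V$, let
\[
h[f]=\int_{\R^d}\big(|\nabla f|^2+V|f|^2\big),\qquad\mathcal F=-\inf_{0\le\gamma\le1}\Tr[(-\Delta+V)\gamma].
\]
Averaging over rotations shows that the infimum may be restricted to operators with radial density. By the Fenchel-Moreau theorem on the radial subspace of $L^1(\R^d)$, it is enough to prove that for every such $V$,
\begin{equation}\label{eq:dual}
-\mathcal F\le h[\varphi]+c_d\int\rho^{1+2/d}.
\end{equation}
We may suppose that $\mathcal F<\infty$.

Let $N(U)$ be the largest dimension of a space of radial $H^1$ functions on which $h[f]+\int U|f|^2$ is negative definite. For $\tau\ge0$,
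\[
F(\tau)=\int_0^\infty N(E+\tau r^{-2})\d E
\]
is the sum of the absolute values of the negative radial eigenvalues of $-\Delta+V+\tau r^{-2}$. Let $\tau_l=l(l+n-1)$ be the eigenvalues of the Laplacian on $\mathbb S^n$, with multiplicities $D_l$. Separation of variables gives $\mathcal F=\sum_{l\ge0}D_lF(\tau_l)$. The function $F$ is a finite supremum of non-increasing affine functions and vanishes at infinity. Hence $F(\tau)=\int(z-\tau)_+\d\nu(z)$ with a measure $\nu\ge0$ on $(0,\infty)$, and
\begin{equation}\label{eq:F-R}
\mathcal F=\int R(z)\d\nu(z),\qquad R(z)=\sum_{l\ge0}D_l(z-\tau_l)_+.
\end{equation}

We claim that for all $z\ge0$,
\begin{equation}\label{eq:sphere}
R(z)\ge\frac z2+Q(z),\qquad Q(z):=\frac{4z^k\,(z+k(k-1))}{(n+2)\,n!}.
\end{equation}
The right side is convex and $R$ is affine between consecutive eigenvalues, so we only need to consider $z=\tau_l$ with $l\ge1$. Using
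\[
\sum_{j\le l}D_j=\frac{2l+n}{n!}(l+1)\cdots(l+n-1),\qquad\tau_{l+1}-\tau_l=2l+n,
\]
one finds by induction that at $z=\tau_l$,
\begin{equation}\label{eq:R}
R(z)=\frac{(2l+n)(2l+n-2)}{(n+2)\,n!}\prod_{i=0}^{n-1}(l+i)=\frac{4z\,(z+k(k-1))}{(n+2)\,n!}P(z),
\end{equation}
where
\[
P(z)=\prod_{i=1}^{n-2}\big(z+i(n-1-i)\big)^{1/2}\ge z^{k-1}.
\]
The arithmetic-geometric mean inequality gives $P'\ge(k-1)P^{1-1/(k-1)}\ge(k-1)z^{k-2}$. Thus $P(z)-z^{k-1}$ is non-decreasing, and $(R(\tau_l)-Q(\tau_l))/\tau_l$ is smallest at $l=1$. There it equals $1-n^{n/2}/n!$, which is at least $1/2$ for $n\ge5$. This proves \eqref{eq:sphere}.

By \eqref{eq:F-R} and \eqref{eq:sphere}, $\mathcal F\ge F(0)/2+\int_0^\infty F(\tau)Q''(\tau)\d\tau$. For $t>0$, let $\mathcal H_t$ be the radial subspace of $L^2(\R^d,(t+r^{-2})\d x)$. Let $-\mu_1(t)\le-\mu_2(t)\le\cdots$ be the negative eigenvalues of the form $h$ in $\mathcal H_t$, followed by zeros if there are finitely many. Substituting $E=t\tau$, we get
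\[
F(\tau)=\tau\int_0^\infty\#\{j:\mu_j(t)>\tau\}\d t
\]
for $\tau>0$. Therefore
\begin{equation}\label{eq:rays}
\mathcal F\ge\frac{F(0)}2+\frac1{(n-1)!}\int_0^\infty\sum_j\Phi(\mu_j(t))\d t,\qquad\Phi(\mu)=\frac{\mu^{k+1}+(k-1)^2\mu^k}{k+1}.
\end{equation}

\medskip

\noindent
{\bf Step 5.} We bound the sum in \eqref{eq:rays} by means of a trial operator. Set
\[
b=\frac{3(k-1)}{2(k+2)},\qquad g_*=\frac{b^k}2\Big(\frac{9k}4\Big)^{k-1}.
\]
By convexity, for $\mu\ge0$ and $\eps=4/(9(k-1))$,
\[
(\mu+b)^k\le(1+\eps)^{k-1}\mu^k+(1+\eps^{-1})^{k-1}b^k\le\frac{11}7\mu^k+2g_*.
\]
Since $9b/7\le(k-1)^2/(k+1)$ for $k\ge5/2$, it follows that
\[
\frac{(\mu+b)^{k+1}}{k+1}\le\frac{\mu^{k+1}}{k+1}+\frac b2\big(\mu^k+(\mu+b)^k\big)\le\Phi(\mu)+bg_*.
\]
Applying Young's inequality once to $\mu g$ and once to $(\mu+b)g$, we obtain
\begin{equation}\label{eq:Young}
\Phi(\mu)\ge\mu g-\frac k{k+1}g^{1+1/k}+b(g-g_*)_+,\qquad\forall\mu,g\ge0.
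\end{equation}

Let $\psi\ge0$ be radial, Lipschitz and compactly supported, and put
\[
\sigma=\psi^2,\qquad p=2\pi(\sigma/\omega_d)^{1/d},\qquad s(r)=\int_0^rp(r')\d r'.
\]
We also put
\[
w_t=\psi\sqrt{(n-1)!\,\pi_r(t)},\qquad\pi_r(t)=\frac{kr^2}{(1+tr^2)^{k+1}}.
\]
For each $r>0$, $\pi_r$ is a probability density on $(0,\infty)$, and
\[
\int_0^\infty|\partial_r\sqrt{\pi_r(t)}|^2\d t=\frac1{r^2}\int_0^1(1-(k+1)y)^2\,k(1-y)^{k-1}\d y=\frac k{(k+2)r^2}.
\]
Hence
\begin{equation}\label{eq:IMS-t}
\frac1{(n-1)!}\int_0^\infty h[w_t]\d t=h[\psi]+\frac k{k+2}\int\frac\sigma{r^2}.
\end{equation}

On $\mathcal H_t$ we define
\[
\Gamma_t=\int_{-1}^1|w_te^{i\xi s}\rangle\langle w_te^{i\xi s}|\,\frac{(1-\xi^2)^k}{2\pi Z}\d\xi,\qquad Z=\frac1{2\pi}\int_{-1}^1(1-\xi^2)^k\d\xi=\frac{d!\,\omega_d^2}{2(2\pi)^d}.
\]
The probability measure in $\xi$ has second moment $1/(d+2)$. If $g_1\ge g_2\ge\cdots$ are the eigenvalues of $\Gamma_t$, then the min-max principle gives
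\begin{equation}\label{eq:minmax}
\sum_j\mu_j(t)g_j\ge-\int_{-1}^1h[w_te^{i\xi s}]\frac{(1-\xi^2)^k}{2\pi Z}\d\xi=-h[w_t]-\frac1{d+2}\int w_t^2p^2.
\end{equation}
After integration over the angles,
\begin{equation}\label{eq:measure}
w_t^2(t+r^{-2})\d x=ZW^2\d s,\qquad W^2=\Big(\frac{p^2}{t+r^{-2}}\Big)^k.
\end{equation}
We regard $W$ as a function of $s$, extended by zero to $\R$. By \eqref{eq:measure}, the numbers $\sqrt{g_j}$ are the singular values of $W(s)\chi(-i\partial_s)$ on $L^2(\R)$, where $\chi(\xi)=(1-\xi^2)_+^{k/2}$. The Kato-Seiler-Simon inequality \cite[Theorem 4.1]{Simon-05} states that
\[
\Tr|W(s)\chi(-i\partial_s)|^\alpha\le(2\pi)^{-1}\|W\|_\alpha^\alpha\|\chi\|_\alpha^\alpha,\qquad\alpha\ge2.
\]
With $\alpha=2+2/k$ it yields
\begin{equation}\label{eq:KSS}
\frac k{k+1}\sum_jg_j^{1+1/k}\le\frac{d-1}{d+2}\int w_t^2p^2.
\end{equation}
We insert \eqref{eq:Young} into \eqref{eq:rays} and use \eqref{eq:IMS-t}, \eqref{eq:minmax} and \eqref{eq:KSS}. The result is
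\begin{align}\label{eq:with-gain}
-\mathcal F\le{}&-\frac{F(0)}2+h[\psi]+c_d\int\sigma^{1+2/d}+\frac k{k+2}\int\frac\sigma{r^2}\nn\\
&-\frac b{(n-1)!}\int_0^\infty\Tr(\Gamma_t-g_*)_+\d t.
\end{align}

\medskip

\noindent
{\bf Step 6.} Away from the origin, the last term in \eqref{eq:with-gain} nearly cancels the one before it. More precisely, for every $a>0$,
\begin{equation}\label{eq:gain}
\frac b{(n-1)!}\int_0^\infty\Tr(\Gamma_t-g_*)_+\d t\ge\frac k{k+2}\int_{r\ge1/a}\frac\sigma{r^2}-0.208\,a^2.
\end{equation}

To prove this, let $r_j=2^{j/2}/a$ for $j\ge0$ and $\Lambda=\sqrt{(d+2)/3}$. Divide each shell $\{r_j\le r<r_{j+1}\}$ into finitely many thinner shells $I$. We do this so that $s$ increases by exactly $\Lambda$ across each of them, except for at most one across which it increases by less. Let
\[
M_I(t)=\|w_t\1_I\|_{\mathcal H_t}^2=(n-1)!\,k\int_I\frac\sigma{(1+tr^2)^k}.
\]
Shells with $M_I=0$ can be ignored. For the others, the vectors $e_I=w_t\1_I/\sqrt{M_I(t)}$ are orthonormal. Any probability distribution of $s$ on $I$ has variance at most $\Lambda^2/4$, so its characteristic function has squared modulus at least $1-\xi^2\Lambda^2/4$. Thus
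\[
\langle e_I,\Gamma_te_I\rangle\ge\Big(1-\frac{\Lambda^2}{4(d+2)}\Big)M_I=\frac{11}{12}M_I.
\]
By Jensen's inequality,
\[
\Tr(\Gamma_t-g_*)_+\ge\sum_I\Big(\frac{11}{12}M_I-g_*\Big)_+\ge\frac23\sum_IM_I+\sum_I\Big(\frac14M_I-\min\{M_I,g_*\}\Big).
\]
The first sum on the right contributes exactly the integral term on the right side of \eqref{eq:gain}.

For the second sum, let $I$ lie in the $j$-th shell and put $y=M_I(0)/g_*$. Then
\[
g_*y(1+2tr_j^2)^{-k}\le M_I(t)\le g_*y(tr_j^2)^{-k}.
\]
Consequently,
\begin{equation}\label{eq:cell}
\int_0^\infty\Big(\frac14M_I-\min\{M_I,g_*\}\Big)\d t\ge\frac{g_*}{(k-1)r_j^2}\Big(\frac y8-ky^{1/k}\Big)\ge-\frac{8^{1/(k-1)}g_*}{r_j^2}\ge-\frac{4g_*}{r_j^2}.
\end{equation}
Moreover, $y/8\ge ky^{1/k}$ as soon as $y\ge64k$, because $8k\le8^{k-1}$.

This condition holds whenever $s$ increases by $\Lambda$ across $I$. Indeed, by \eqref{eq:measure}, H\"older's inequality and $(\log\sqrt2)^2\le1/8$,
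\[
M_I(0)=Z\int_I(pr)^d\,\frac{{\rm d}r}r\ge Z\Lambda\,(8\Lambda^2)^k\ge\frac16(8\Lambda^2)^k.
\]
In the last step we used $Z\ge2/(3\pi\sqrt k)$, which follows from $(1-\xi^2)^k\ge1-k\xi^2$. Therefore
\[
y\ge\frac{3k}4\Big[\frac{128}{81}\Big(1+\frac3{2k}\Big)\Big]^k\Big(\frac{k+2}{k-1}\Big)^k\ge\frac{3k}4\Big(\frac{12}5\Big)^{5/2}e^{5/2}>64k,
\]
where we used $\log\frac{k+2}{k-1}\ge\frac6{2k+1}$ and $k\ge5/2$.

So for each $j$ at most one $I$ gives a negative contribution in \eqref{eq:cell}. As $\sum_jr_j^{-2}=2a^2$, the total loss is at most $8a^2bg_*/(n-1)!$. We have $b\le k/5$ for $k=5/2$ and for $k\ge3$. Stirling's bound $(2k-1)!\ge\sqrt{\pi/k}\,(2k/e)^{2k}$ then gives
\[
\frac{bg_*}{(n-1)!}\le\frac2{45}\sqrt{\frac k\pi}\Big(\frac{9e^2}{80}\Big)^k\le\frac2{45}\sqrt{\frac k\pi}\,e^{-0.18k}\le\frac2{45\sqrt{0.36\,\pi e}}<0.026.
\]
This proves \eqref{eq:gain}.

\medskip

\noindent
{\bf Step 7.} It remains to treat the region near the origin, for which we have kept the term $F(0)/2$. Note that
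\begin{equation}\label{eq:F0}
-F(0)/2\le h[f]\quad\text{for all radial } f\in H^1(\R^d)\text{ with }\int|f|^2\le1/2.
\end{equation}
If $\int\rho\le1/2$, this already implies \eqref{eq:dual}. Otherwise, choose $a>0$ such that
\[
\int\rho\,\sech^2(ar)=\frac12,
\]
and take $f=\varphi\sech(ar)$ and $\psi=\varphi\tanh(ar)$. Then $f^2+\psi^2=\rho$, and
\begin{equation}\label{eq:inner}
h[f]+h[\psi]=h[\varphi]+\frac{a^2}2,\qquad\int_{r<1/a}\frac\sigma{r^2}\le a^2\sinh^2(1)\int f^2\le1.39\,\frac{a^2}2.
\end{equation}

These errors are paid for by the Thomas-Fermi energy that we save in passing from $\rho$ to $\sigma$. The number $Z$ decreases with $k$ and equals $5/32$ at $k=5/2$. Hence
\[
\int_{\R^d}\sech^2(ar)\le4\int_{\R^d}e^{-2ar}=\frac{8Z}{\omega_d}\Big(\frac\pi a\Big)^d\le\frac5{4\omega_d}\Big(\frac\pi a\Big)^d.
\]
By H\"older's inequality,
\begin{align}\label{eq:saving}
c_d\int\big(\rho^{1+2/d}-\sigma^{1+2/d}\big)&\ge c_d\int\rho^{1+2/d}\sech^2(ar)\ge\frac{c_d}2\Big(2\int\sech^2(ar)\Big)^{-2/d}\nn\\
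&\ge\frac{4d}{d+2}\Big(\frac25\Big)^{2/d}\frac{a^2}2\ge\frac{2.94\,d}{d+2}\cdot\frac{a^2}2.
\end{align}
Putting together \eqref{eq:with-gain}, \eqref{eq:gain} and \eqref{eq:F0}--\eqref{eq:saving}, we arrive at
\[
-\mathcal F\le h[\varphi]+c_d\int\rho^{1+2/d}+\frac{a^2}2\Big[1.416+1.39\,\frac{d-1}{d+3}-2.94\,\frac d{d+2}\Big].
\]
The bracket equals
\[
-0.134+\frac{0.32}{d+2}+\frac{5.56}{(d+2)(d+3)},
\]
which is negative for all $d\ge6$. This gives \eqref{eq:dual}, and hence (ii). \qed

\medskip

Steps 4 and 5 also say something about radial densities when $3\le d\le5$. For all $n\ge2$, formula \eqref{eq:R} implies that $R(z)\ge4z^{k+1}/((n+2)\,n!)$. Using this bound in place of \eqref{eq:sphere}, and taking $b=0$ and $\psi=\varphi$, we obtain \eqref{eq:MY} with the additional term $\frac{d-1}{d+3}\int\rho/|x|^2$ on the right side. For spherical atoms, the conjecture is therefore true up to the error $\frac13\int\rho/|x|^2$, which we have not been able to remove.

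\end{document}
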